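\documentclass[reqno,12pt,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\crd}{\operatorname{CrD}}
\newcommand{\crit}{\operatorname{Crit}}
\newcommand{\slp}{\operatorname{sl}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\operatorname{gap}}

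\begin{document}

\title[]{Multicritical circle maps are of type $\III_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of de Faria and Guarino, a $C^3$ multicritical circle map without periodic points preserves no $\sigma$-finite absolutely continuous measure; in Krieger's classification, it is of type $\III$. We determine the type completely: it is always $\III_1$, so that all these maps are orbit equivalent. This holds for maps of class $C^2$, and even $C^{1+\mathrm{bv}}$ or $C^{1+\mathrm{Zygmund}}$. The smoothness is sharp in the H\"older scale: we construct minimal examples, of class $C^{1+\alpha}$ for every $\alpha<1$, whose invariant probability measure is absolutely continuous. For $C^3$ maps we also prove that the cocycle $\log Df$ is ergodic with respect to the automorphic measure of every real exponent.
\end{abstract}

\maketitle

\section{Introduction}

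This paper is about the way in which a \emph{multicritical circle map}, that is, a circle homeomorphism with finitely many critical points of power-law type, acts on Lebesgue measure $\lambda$.

Suppose that such a map $f$ is $C^3$ and has no periodic points. Yoccoz \cite{Y} proved that $f$ is minimal, and Khanin \cite{Kh} proved that its invariant probability measure is singular (see also \cite{GS}). De Faria and Guarino \cite{dFG} then showed that $f$ does not even preserve a $\sigma$-finite absolutely continuous measure. Their proof relies on the Schwarzian derivative, and they suggested that the result might survive in lower smoothness, perhaps $C^{2+\alpha}$.

As $\lambda$ is ergodic, the theorem of \cite{dFG} says that $f$ is of \emph{type $\III$}. Transformations of this type are far from being all alike. They are subdivided according to their \emph{ratio set}, the closed subgroup of $(0,\infty)$ formed by the values which the derivatives $Df^k$ approach on returns to every set of positive measure (see Section \ref{seccrit}). The type is $\III_0$ if this group is trivial, $\III_\tau$ if it is generated by $\tau\in(0,1)$, and $\III_1$ if it is all of $(0,\infty)$. Every type occurs among smooth circle diffeomorphisms; see Katznelson \cite{Ka1,Ka2} and also \cite{HS,Ma}. Which types occur in the presence of critical points, and how much smoothness does the answer require? Our main theorem is the following.

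\begin{maintheorem}\label{thmA}
Let $f$ be a multicritical circle map without periodic points, of class $C^2$ or, more generally, of Denjoy--Zygmund class. Then $f$ is ergodic and of type $\III_1$ with respect to Lebesgue measure. In particular, $f$ preserves no non-zero $\sigma$-finite absolutely continuous measure.
\end{maintheorem}

The Denjoy--Zygmund class (Definition \ref{defmap}) contains the classes $C^{1+\mathrm{bv}}$ and $C^{1+\mathrm{Zygmund}}$, and it allows break points. By Krieger's theorem \cite{Kr}, type $\III_1$ is a single orbit equivalence class. Hence \emph{any two maps as in Theorem \ref{thmA} are orbit equivalent}, whatever their rotation numbers and the number and orders of their critical points. An equivalent form of Theorem \ref{thmA} is that the area-preserving map $(x,y)\mapsto\big(f(x),y/Df(x)\big)$ of $S^1\times(0,\infty)$ is ergodic.

Lebesgue measure belongs to a natural one-parameter family. A probability measure $\nu$ is \emph{automorphic of exponent $s$} if $\nu(f(A))=\int_A(Df)^s\,d\nu$ for all Borel sets $A$. These measures were introduced for diffeomorphisms by Douady and Yoccoz \cite{DY}. A $C^3$ multicritical circle map without periodic points has exactly one such measure $\nu_s$ for each $s\in\R$, and $\nu_s$ is ergodic and has no atoms. This is due to de Faria, Guarino and Nussenzveig \cite{dFGN} for $s\geq0$, and to Goncharuk and Yampolsky \cite{GY} for $s<0$. Here $\nu_1=\lambda$, and $\nu_0$ is the invariant measure. In this class of maps we can treat the whole family.

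\begin{maintheorem}\label{thmB}
Let $f$ be a $C^3$ multicritical circle map without periodic points. For every $s\in\R$, the skew product $(x,t)\mapsto\big(f(x),t+\log Df(x)\big)$ is ergodic with respect to its invariant measure $e^{-st}\,d\nu_s(x)\,dt$. Consequently, $f$ is of type $\III_1$ with respect to $\nu_s$ for every $s\neq0$, and the measures $\nu_s$ are mutually singular.
\end{maintheorem}

The case $s=0$ is a relative of the ergodicity theorems for cocycles with logarithmic singularities over rotations, such as \cite{FL}. Those theorems do not apply here, since the conjugacy between $f$ and a rotation is singular.

Finally, the exponent $2$ in Theorem \ref{thmA} cannot be lowered, even if minimality is assumed. Below $C^2$, Khanin's theorem fails as well.

\begin{maintheorem}\label{thmC}
For every $d>1$ there exists a minimal circle homeomorphism with a single critical point, of criticality $d$, which is a multicritical circle map of class $C^{1+\alpha}$ for every $\alpha<1$, and whose invariant probability measure is absolutely continuous.
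\end{maintheorem}

The idea behind Theorem \ref{thmA} is simple. Near any point, and at many scales, a closest return map has a critical point. If we slide a short window towards it, the average slope of the return map on the window varies continuously from about $1$ to about $0$, and so it takes every small value. The cross-ratio inequality shows that at most of these values the derivative is close to its average. The argument treats all rotation numbers at once and does not use the Schwarzian derivative of $f$. That derivative is needed for Theorem \ref{thmB}, whose optimal smoothness we do not determine.

\subsection*{Brief summary} Section \ref{secprel} derives the geometric estimates we need from the cross-ratio inequality alone. Section \ref{seccrit} gives a criterion for type $\III_1$. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{secA}, \ref{secB} and \ref{secC} respectively; in fact Theorem \ref{thmA} is deduced from a more general statement, Theorem \ref{general}. The cross-ratio inequality for the Denjoy--Zygmund class is verified in Appendix \ref{app}.

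\section{Preliminaries}\label{secprel}

A smooth circle homeomorphism with a wandering interval has a $\sigma$-finite absolutely continuous invariant measure, and Hall \cite{Hall} gave $C^\infty$ examples of this kind with flat critical points. Some non-flatness condition is therefore necessary. We write it in a form suited to low smoothness. Throughout, $S^1=\R/\Z$, and $|J|$ is the length of an interval $J$.

\begin{definition}\label{defmap}
A \emph{multicritical circle map} is an orientation-preserving, absolutely continuous homeomorphism $f$ of $S^1$ such that, almost everywhere,
\begin{equation}\label{eqdef}
\log Df=\Phi+u,\qquad \Phi(x)=\sum_{i=1}^N(d_i-1)\log|\sin\pi(x-c_i)|,
\end{equation}
where $N\geq1$, the \emph{critical points} $c_i$ are distinct, the \emph{criticalities} satisfy $d_i>1$, and $u$ is bounded. We say that $f$ is \emph{of class $C^r$} if $u\in C^{r-1}$. We say that $f$ is \emph{of Denjoy--Zygmund class} if $u=u_1+u_2$, where $u_1$ has bounded variation, and $u_2$ is continuous and satisfies $|u_2(x+h)+u_2(x-h)-2u_2(x)|\leq Z|h|$ for some constant $Z$.
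\end{definition}

The customary definition of the class $C^r$ asks that $f$ be a $C^r$ local diffeomorphism away from the $c_i$, and that $f=f(c_i)+\phi|\phi|^{d_i-1}$ near $c_i$, with $\phi$ a $C^r$ diffeomorphism. This agrees with ours, as one sees from $Df=d_i|\phi|^{d_i-1}D\phi$ and the fact that, under either definition, $\phi(x)/(x-c_i)$ is a positive $C^{r-1}$ function.

\subsection{Cross-ratios} Let $M\Subset T$ be intervals, and let $L,R$ be the components of $T\setminus M$. For an increasing homeomorphism $g$ we write
\[
[M,T]=\frac{|L|\,|R|}{|L\cup M|\,|M\cup R|},\qquad \crd(g;M,T)=\frac{[g(M),g(T)]}{[M,T]},\qquad \slp(g,T)=\frac{|g(T)|}{|T|}.
\]
The last quantity is the \emph{slope} of $g$ on $T$. A family of intervals has \emph{multiplicity at most $m$} if no point is interior to more than $m$ of them. We say that $f$ satisfies the \emph{cross-ratio inequality} if there is $v>0$ such that
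\begin{equation}\label{cri}
\sum_i\log\crd(f;M_i,T_i)\leq mv
\end{equation}
for every finite family of pairs $M_i\Subset T_i$ for which $\{T_i\}$ has multiplicity at most $m$. For smooth maps this inequality is due to \'Swi\c{a}tek \cite{Sw}; see also \cite{Y} and \cite[Chapter IV]{dMvS}.

\begin{prop}\label{propcri}
Multicritical circle maps of Denjoy--Zygmund class satisfy the cross-ratio inequality.
\end{prop}

The proof is in Appendix \ref{app}. \emph{From here to the end of Section \ref{secA}, $f$ denotes any orientation-preserving circle homeomorphism with irrational rotation number which satisfies \eqref{cri}.}

Let $\chi(g,T)$ be the supremum of $\log\crd(g;M,T')$ over all $M\Subset T'\subset T$. Cross-ratio distortion is multiplicative under composition. Hence
\begin{equation}\label{chi}
\sum_i\chi(f^k,T_i)\leq mv\quad\text{if the family $\{f^j(T_i)\}_{i,\;0\leq j<k}$ has multiplicity at most $m$.}
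\end{equation}

\subsection{The real bounds} Let $a_n$ be the partial quotients of the rotation number, and let $q_n$ be the closest return times, so that $q_{n+1}=a_nq_n+q_{n-1}$. Let $I_n(x)$ be the closed interval bounded by $x$ and $f^{q_n}(x)$ that contains $f^{q_{n+2}}(x)$. Put
\[
\ell_n(x)=|I_n(x)|,\qquad T_n^K(x)=\bigcup_{-K\leq k<K}I_n\big(f^{kq_n}(x)\big).
\]
The level $n$ is always assumed to be large, so that these are proper arcs. We use the following standard facts, which depend only on the cyclic order of orbits.
\begin{enumerate}
\item[(C1)] The intervals $f^j(I_n(x))$, $0\leq j<q_{n+1}$, have disjoint interiors.
\item[(C2)] The circle is covered by the intervals $f^j(I_n(x))$, $0\leq j<2q_{n+1}$, and also by the intervals $f^j(T_n^1(x))$, $0\leq j<q_{n+1}$.
\item[(C3)] $I_{n+1}(x)\subset T_n^1(x)$, and $I_{n+2}(x)\cup I_{n+2}(f^{q_{n+2}}(x))\subset I_n(x)$.
\end{enumerate}
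Both (C1) and (C2) remain true with $f^{-j}$ in place of $f^j$. The letter $C$ denotes positive constants which do not depend on the level $n$ or on the points involved, and $a\asymp b$ means $C^{-1}b\leq a\leq Cb$.

The next lemma goes back to Herman \cite{H} and \'Swi\c{a}tek \cite{Sw}; compare \cite[Lemma 3.3]{EdF}. We include the argument to show that no smoothness is involved.

\begin{lemma}\label{symm}
For all $x$ we have $\ell_n(f^{q_n}(x))\asymp\ell_n(x)$.
\end{lemma}

\begin{proof}
Let $A(x)$ be the cross-ratio $[M,T]$, where $M=I_n(x)$ and the lateral intervals are $I_n(f^{\pm q_n}(x))$. Then $A(x)\leq\ell_n(f^{\pm q_n}(x))/\ell_n(x)$, so it suffices to bound $A$ from below. By \eqref{cri} and (C1), we have $A(f^j(x))\leq C_0A(x)$ for $0\leq j\leq2q_{n+1}$, where $C_0=e^{6v}$.

Let $z$ be a point where $\ell_n$ is minimal, and let $z'=f^{-q_n}(z)$. Then $A(z)\geq1/4$. Hence $A(z')\geq1/(4C_0)$, and $\ell_n(z')\leq4C_0\ell_n(z)$. Given $x$, use (C2) to find $0\leq j<2q_{n+1}$ with $w=f^j(x)\in I_n(z')$. The interval $I_n(w)\subset I_n(z')\cup I_n(z)$ has length at most $(1+4C_0)\ell_n(z)$, and its two neighbours have length at least $\ell_n(z)$. Thus $C_0A(x)\geq A(w)\geq(2+4C_0)^{-2}$.
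\end{proof}

If $z\in I_n(x)$, then $I_n(z)\subset T_n^2(x)$ and $I_n(x)\subset T_n^1(z)$. So the lemma gives
\begin{equation}\label{comp}
\ell_n(z)\asymp\ell_n(x)\asymp|T_n^K(x)|\qquad\text{for all }z\in T_n^K(x),
\end{equation}
with constants depending on $K$. Together with (C3), it also gives $\kappa<1$ such that
\begin{equation}\label{decay}
\ell_{n+2}(x)\leq\kappa\,\ell_n(x).
\end{equation}
In particular $\max\ell_n\to0$. Hence $f$ has no wandering intervals, and is minimal.

\subsection{Some geometric tools} Our main tool is a one-sided form of Koebe's principle. It remains valid in the presence of critical points.

\begin{lemma}\label{onesided}
Let $J\Subset T$, and let $g$ be an increasing homeomorphism on $T$ such that both components of $g(T\setminus J)$ have length at least $\tau|g(J)|$. Then
\[
\slp(g,J')\leq e^{2\chi(g,T)}(1+\tau^{-1})^2\,\slp(g,J)\qquad\text{for every interval }J'\subset J.
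\]
\end{lemma}

\begin{proof}
Write $T=[a',b']$, $J=[a,b]$, $J'=[x,y]$ and $C_0=e^{\chi(g,T)}(1+\tau^{-1})$. By continuity we may assume that $a<x<y<b$. The cross-ratio of the points $x<y<b<b'$ is at most $(y-x)/(b-x)$. The cross-ratio of their images is at least
\[
\frac{g(y)-g(x)}{g(b)-g(x)}\cdot\frac1{1+\tau^{-1}}.
\]
Hence $\slp(g,[x,y])\leq C_0\slp(g,[x,b])$. In the same way, the points $a'<a<x<b$ give $\slp(g,[x,b])\leq C_0\slp(g,[a,b])$.
\end{proof}

\begin{lemma}\label{slopes}
For each $K$ there are $C,\beta>1$ such that, for all $0\leq j\leq2q_{n+1}$ and all intervals $J'\subset J\subset T_n^K(x)$,
\[
\frac12\left(\frac{|J'|}{|J|}\right)^{\beta}\leq\frac{|f^j(J')|}{|f^j(J)|}\leq C\,\frac{|J'|}{|J|}.
\]
\end{lemma}

\begin{proof}
For the upper bound, apply Lemma \ref{onesided} with $T=T_n^{K+1}(x)$. Here $\chi(f^j,T)\leq4(K+1)v$ by \eqref{chi}, and $\tau$ is bounded below by \eqref{comp} at the point $f^j(x)$.

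Next, suppose that $J'\subset J''\subset J$ and $|J''|\leq\big(1+\frac1{2C}\big)|J'|$. The upper bound, applied to the components of $J''\setminus J'$ inside $J''$, shows that $|f^j(J'')|\leq2|f^j(J')|$. Passing from $J'$ to $J$ by successive enlargements of this kind, we get the lower bound with $\beta=\log2/\log\big(1+\frac1{2C}\big)$.
\end{proof}

Taking $j=1$, we see that $f$ is Lipschitz and that $Df\leq C\slp(f,J)$ almost everywhere on each short interval $J$. Integrating, we get $|J|\leq C\lambda(J\cap\{Df>0\})$, so $Df>0$ almost everywhere by the density theorem. Taking $J=I_n(z)$ and shrinking $J'$ to $z$, we obtain
\begin{equation}\label{c1}
Df^j(z)\leq C\,\frac{\ell_n(f^j(z))}{\ell_n(z)}\qquad(0\leq j\leq2q_{n+1})
\end{equation}
wherever the derivative exists.

\begin{lemma}\label{ratio}
The function $r_n=\ell_{n+1}/\ell_n$ satisfies $r_n(f^j(z))\asymp r_n(z)$ for $0\leq j\leq q_{n+1}$.
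\end{lemma}

\begin{proof}
Lemma \ref{slopes}, applied to $I_{n+1}(z)\subset T_n^1(z)$, gives $r_n(f^j(z))\leq Cr_n(z)$. For the same reason $r_n(f^{q_{n+1}}(z))\leq Cr_n(f^j(z))$. Finally, $r_n(f^{q_{n+1}}(z))\asymp r_n(z)$ by \eqref{comp} at the levels $n$ and $n+1$.
\end{proof}

\section{A criterion for type $\III_1$}\label{seccrit}

In the present generality, an \emph{automorphic measure of exponent $s$} will mean a non-atomic Borel probability measure $\nu$ such that $Df$ exists and is positive $\nu$-almost everywhere, and $\nu(f(A))=\int_A(Df)^s\,d\nu$ for all Borel sets $A$. We have just seen that $\lambda$ is one, with $s=1$.

By minimality, $\nu$ has full support. So Lebesgue's density theorem can be applied in the coordinate $x\mapsto\nu([0,x])$. It shows that $\nu$-almost every point $x$ of a Borel set $B$ is a \emph{density point}: $\nu(T\setminus B)/\nu(T)\to0$ as the closed interval $T\ni x$ shrinks.

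For $C^3$ maps, the next lemma is essentially contained in \cite{dFGN,GY}, and we follow the strategy of those papers.

\begin{lemma}\label{ergodic}
An automorphic measure $\nu$ of exponent $s$ is ergodic, and there are numbers $\omega_n>0$ such that $\nu(I_n(x))\asymp\omega_n\,\ell_n(x)^s$ for all $x$.
\end{lemma}

\begin{proof}
Let $F=f$ if $s\geq0$, and $F=f^{-1}$ if $s<0$. In both cases, \eqref{c1} and \eqref{comp} give
\begin{equation}\label{push}
\frac{\nu(F^j(A))}{\ell_n(F^j(x))^s}\leq C\,\frac{\nu(A)}{\ell_n(x)^s}\qquad\text{for Borel sets }A\subset I_n(x)\text{ and }0\leq j<2q_{n+1}.
\end{equation}
The intervals $F^j(I_n(x))$, $0\leq j<2q_{n+1}$, cover the circle with multiplicity at most $2$. Those that meet a given $I_n(x')$ have length comparable to $\ell_n(x')$, so their number is bounded. Summing \eqref{push} over them, we get $\nu(I_n(x'))/\ell_n(x')^s\leq C\nu(I_n(x))/\ell_n(x)^s$. As $x$ and $x'$ are arbitrary, the second assertion follows.

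Now let $B$ be an invariant set of positive measure, and let $x$ be a density point of $B$. Then $\nu(I_n(x)\setminus B)=\epsilon_n\nu(I_n(x))$ with $\epsilon_n\to0$. By \eqref{push} and the second assertion, $\nu(F^j(I_n(x))\setminus B)\leq C\epsilon_n\nu(F^j(I_n(x)))$. Summing over $j$ gives $\nu(S^1\setminus B)\leq2C\epsilon_n$. Thus $\nu(B)=1$.
\end{proof}

Let us say that a Borel set $B$ \emph{avoids} a set $Y\subset\R$ if
\[
\nu\big(B\cap f^{-k}(B)\cap\{\log Df^k\in Y\}\big)=0\qquad\text{for all }k\in\Z.
\]
A real number is an \emph{essential value} if none of its neighbourhoods is avoided by a set of positive measure. We use two general facts about ergodic non-singular transformations, from Schmidt's book \cite[Chapters 3 and 5]{Sch}. First, the essential values form a closed subgroup $\E(\nu)$ of $\R$. Second, the skew product $(x,t)\mapsto(f(x),t+\log Df(x))$ is ergodic for $\nu\times dt$ if and only if $\E(\nu)=\R$. For $s\neq0$, the ratio set of $(f,\nu)$ is by definition $\exp(s\,\E(\nu))$. So type $\III_1$ also means that $\E(\nu)=\R$.

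Like Katznelson's criterion for type $\III$ (see \cite{Ka1} and \cite[Section 3]{dFG}), the following criterion is a density point argument.

\begin{theorem}\label{criterion}
Let $\nu$ be an automorphic measure. Suppose that for every $\gamma>0$ there are a compact set $\mathcal K\subset\R\setminus\gamma\Z$ and a number $\theta>0$ with the following property. Every point lies in arbitrarily short intervals $T$ for which there are a Borel set $A\subset T$ and an integer $k$ such that
\begin{enumerate}
\item[(i)] $\nu(A)\geq\theta\,\nu(T)$;
\item[(ii)] $f^k(A)\subset T$;
\item[(iii)] $\log Df^k\in\mathcal K$ on $A$.
\end{enumerate}
Then $\E(\nu)=\R$.
\end{theorem}

\begin{proof}
Otherwise $\E(\nu)\subset\gamma\Z$ for some $\gamma>0$. Take the corresponding $\mathcal K$ and $\theta$.

We first recall from \cite{Sch} why some set of positive measure avoids $\mathcal K$. For each $a\in\mathcal K$, some set $B_a$ of positive measure avoids an interval $(a-2\epsilon_a,a+2\epsilon_a)$. By ergodicity, every set of positive measure has a subset $B'$ of positive measure which is sent into $B_a$ by some iterate $f^m$, and on which $\log Df^m$ oscillates by less than $\epsilon_a$. The identity
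\[
\log Df^k(f^m(z))=\log Df^k(z)+\log Df^m(f^k(z))-\log Df^m(z)
\]
shows that $B'$ avoids $(a-\epsilon_a,a+\epsilon_a)$. Finitely many such intervals cover $\mathcal K$. After passing to a subset finitely many times, we obtain a set $B$ of positive measure which avoids $\mathcal K$.

Now take $T$, $A$ and $k$ at a density point of $B$. By (iii), almost every $z\in A$ satisfies $z\notin B$ or $f^k(z)\notin B$. Writing $C=\max_{a\in\mathcal K}e^{|sa|}$, we get
\[
\theta\,\nu(T)\leq\nu(A\setminus B)+C\nu\big(f^k(A)\setminus B\big)\leq(1+C)\,\nu(T\setminus B).
\]
This is impossible when $T$ is short.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

We shall prove the following statement, which makes no explicit smoothness assumption.

\begin{theorem}\label{general}
Let $f$ be an orientation-preserving circle homeomorphism without periodic points which satisfies the cross-ratio inequality. Suppose that there are $c\in S^1$ and $d>1$ such that $|f(x)-f(c)|=O(|x-c|^d)$ as $x\to c$. Then $f$ is non-singular, ergodic and of type $\III_1$ with respect to Lebesgue measure.
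\end{theorem}

In this section $f$ is as in this theorem. When the level $n$ is understood, we write $g=f^{q_{n+1}}$.

\subsection{First step} We begin by finding, near every point, intervals of definite size on which $g$ has small slope.

\begin{lemma}\label{small}
For every $\eta>0$ there are $t>0$ and infinitely many levels $n$ with the following property. For every $x$, there is an interval $J\subset T_n^2(x)$ with $|J|\geq t\,\ell_n(x)$ and $\slp(g,J)\leq\eta$.
\end{lemma}

\begin{proof}
Put $\sigma_n=\log\slp(f,I_n(c))$ and $\tau_n=\log\ell_n(c)$. By hypothesis, $\sigma_n\leq(d-1)\tau_n+O(1)$. By Lemma \ref{ratio}, there is a constant $C_1$ such that
\[
\sigma_{n+1}-\sigma_n=\log\frac{r_n(f(c))}{r_n(c)}\geq-C_1.
\]
Fix an even integer $k>0$. Infinitely many multiples $n$ of $k$ satisfy
\[
\sigma_{n+k}-\sigma_n\leq\tfrac12(d-1)(\tau_{n+k}-\tau_n).
\]
Indeed, if not, summation would give $\sigma_n\geq\frac12(d-1)\tau_n-O(1)$ along the multiples of $k$, which is impossible because $\tau_n\to-\infty$. For these levels, the last two displays and \eqref{decay} give
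\begin{equation}\label{goodlevel}
\tau_{n+k}-\tau_n\geq-\frac{2C_1k}{d-1},\qquad e^{\sigma_{n+k}-\sigma_n}\leq\kappa^{k(d-1)/4}.
\end{equation}

Given $x$, use (C2) to find $y\in T_n^1(x)$ and $0\leq i<q_{n+1}$ with $f^i(y)=c$. Let $J=I_{n+k}(y)\subset I_n(y)\subset T_n^2(x)$. Lemma \ref{slopes}, applied to $f^i$, gives $|J|\geq C^{-1}e^{\tau_{n+k}-\tau_n}\ell_n(y)$. By \eqref{goodlevel} and \eqref{comp}, this is at least $t\,\ell_n(x)$ for some $t=t(k)>0$. Next, write $g=f^{q_{n+1}-i-1}\circ f\circ f^i$ and apply Lemma \ref{slopes} to the two outer factors:
\[
\slp(g,J)\leq C^2e^{\sigma_{n+k}-\sigma_n}\slp(g,I_n(y)).
\]
The last slope is bounded, by \eqref{comp}, and the constants do not depend on $k$. So \eqref{goodlevel} gives $\slp(g,J)\leq\eta$ if $k$ is large.
\end{proof}

\subsection{Second step} We now produce values of $\log Dg$ away from a given lattice.

\begin{prop}\label{window}
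For every $\gamma>0$ there are a finite set $\mathcal Y\subset\gamma(\Z+\frac12)$, a number $t>0$ and infinitely many levels $n$ with the following property. For every $x$, there are $y\in\mathcal Y$ and an interval $J\subset T_n^2(x)$ of length $t\,\ell_n(x)$ such that
\begin{enumerate}
\item[(a)] $\log Dg\leq y+\gamma/4$ almost everywhere on $J$;
\item[(b)] $\log Dg\geq y-\gamma/4$ on a subset of $J$ of Lebesgue measure at least $|J|/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\epsilon\in(0,\gamma/4]$ by $e^\epsilon=2-e^{-\gamma/4}$. Choose $\tau>0$ and an integer $m$ so large that
\begin{equation}\label{choice}
e^{12v/m}(1+\tau^{-1})^2\leq e^\epsilon.
\end{equation}
Let $C,\beta$ be given by Lemma \ref{slopes} for $K=3$, and put $\Lambda=2C(1+\tau)$. Denote by $\Lambda J$ the interval concentric with $J$ and $\Lambda$ times as long. Lemma \ref{slopes} has two consequences for intervals whose enlargements lie in $T_n^3(x)$.
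\begin{enumerate}
\item[(1)] If $R$ is a component of $\Lambda J\setminus J$, then $|g(J)|\leq(2C/\Lambda)|g(J\cup R)|$. Hence $|g(R)|\geq\tau|g(J)|$.
\item[(2)] If $|J|=|J'|$ and $\Lambda J$ meets $\Lambda J'$, then $|g(J')|\leq|g(\Lambda J\cup\Lambda J')|\leq D|g(J)|$, where $D=2(2\Lambda)^\beta$.
\end{enumerate}

By \eqref{comp}, there is a constant $b_0>0$ such that $\slp(g,T_n^2(x))\geq b_0$. Choose $\mathcal Y=\{y_1>\dots>y_m\}\subset\gamma(\Z+\frac12)$ with $e^{y_1}\leq b_0/2$ and $y_i-y_{i+1}>\log D$. Apply Lemma \ref{small} with $\eta=e^{y_m}/2$. This provides the levels $n$ and the number $t$. By a \emph{window} we mean a subinterval of $T_n^2(x)$ of length $t\,\ell_n(x)$. Decreasing $t$, we may assume by \eqref{comp} that $\Lambda J\subset T_n^3(x)$ for every window $J$.

Let $I\subset T_n^2(x)$ be an interval at least as long as a window. At least half of $I$ can be filled with non-overlapping windows, so $I$ contains a window of slope at most $2\slp(g,I)$. Also, $I$ is a union of windows of total length at most $2|I|$, so it contains a window of slope at least $\frac12\slp(g,I)$. It follows that some window has slope at most $e^{y_m}$, and another has slope at least $e^{y_1}$. The slope depends continuously on the window. Hence there are windows $J_1,\dots,J_m$ with
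\[
\slp(g,J_i)=e^{y_i}.
\]

By (2), the intervals $\Lambda J_i$ are pairwise disjoint. They lie in $T_n^3(x)$, whose first $q_{n+1}$ iterates have multiplicity at most $6$. So \eqref{chi} gives $\sum_i\chi(g,\Lambda J_i)\leq6v$. Choose $i$ with $\chi(g,\Lambda J_i)\leq6v/m$, and put $J=J_i$ and $y=y_i$. By (1), Lemma \ref{onesided} and \eqref{choice}, we have $Dg\leq e^{y+\epsilon}$ almost everywhere on $J$. This proves (a).

Finally, let $p$ be the proportion of $J$ on which $\log Dg<y-\gamma/4$. The mean of $Dg$ on $J$ is $e^y$, so $1\leq pe^{-\gamma/4}+(1-p)e^\epsilon$. By the definition of $\epsilon$, this says that $p\leq1/2$, which is (b).
\end{proof}

\subsection{Conclusion}\label{concl} We know from Section \ref{secprel} and Lemma \ref{ergodic} that $\lambda$ is non-singular and ergodic. Given $\gamma>0$, apply Proposition \ref{window} and put
\begin{equation}\label{data}
\mathcal K=\mathcal Y+[-\gamma/4,\gamma/4],\qquad T=T_n^3(x),\qquad k=q_{n+1},\qquad A=J\cap\{\log Dg\in\mathcal K\}.
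\end{equation}
Then $\mathcal K$ is disjoint from $\gamma\Z$, we have $g(A)\subset g(T_n^2(x))\subset T$, and $\lambda(A)\geq\frac t2\ell_n(x)\asymp|T|$. Theorem \ref{criterion} gives $\E(\lambda)=\R$, and Theorem \ref{general} is proved.

By Proposition \ref{propcri}, Theorem \ref{general} applies to the maps in Theorem \ref{thmA}. For the last assertion of Theorem \ref{thmA}, suppose that $\psi\,d\lambda$ is a non-zero $\sigma$-finite invariant measure. By ergodicity $0<\psi<\infty$ almost everywhere, and $\log Df^k=\log\psi-\log\psi\circ f^k$. A set of positive measure on which $\log\psi$ oscillates by less than $1$ then avoids $(1,3)$. This contradicts $\E(\lambda)=\R$. \qed

\section{Proof of Theorem \ref{thmB}}\label{secB}

In this section $f$ is a $C^3$ multicritical circle map without periodic points, $\nu=\nu_s$, and again $g=f^{q_{n+1}}$. Constants may depend on $s$. We must show that $\E(\nu)=\R$. The new difficulty is that, when $a_{n+1}$ is large, the windows of Proposition \ref{window} may carry very little of the measure $\nu$. For this reason we treat bounded and unbounded combinatorics separately.

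Recall that the Schwarzian derivative is $Sf=D^2\log Df-\frac12(D\log Df)^2$. We need two classical results. The first is \cite[Section IV.3, Theorem 3.1]{dMvS}, and the second is proved in \cite[Appendix B]{dFdM}.

\begin{lemma}[Koebe distortion principle]\label{koebe}
Suppose that $f^k|_T$ is a diffeomorphism, that $\sum_{j<k}|f^j(T)|\leq2$, and that both components of $f^k(T\setminus M)$ have length at least $\tau|f^k(M)|$, where $M\Subset T$. Then $Df^k(x)\asymp Df^k(y)$ for $x,y\in M$, with constants depending only on $f$ and $\tau$.
\end{lemma}

\begin{lemma}[Yoccoz's lemma]\label{yoccoz}
Let $J_1,\dots,J_{b+1}$ be consecutive intervals, and let $I=J_1\cup\dots\cup J_b$. Suppose that a $C^3$ diffeomorphism on $I$ with negative Schwarzian derivative maps each $J_k$ onto $J_{k+1}$, and that $|J_1|,|J_b|\geq\sigma|I|$. Then $|J_k|\asymp|I|/\min\{k,b+1-k\}^2$ for $1\leq k\leq b$, with constants depending only on $\sigma$.
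\end{lemma}

The following facts are well known near the critical points of $f$ (see \cite{EdFG}), and for bounded combinatorics (see \cite[Appendix A]{dFG}). We adapt the usual proofs.

\begin{lemma}\label{facts}
For all large $n$ the following hold.
\begin{enumerate}
\item[(i)] Each $T_n^K(x)$ contains at least one and at most $2(K+1)N$ critical points of $g$.
\item[(ii)] At each critical point $y$ of $g$ we have $\ell_{n+1}(y)\asymp\ell_n(y)$.
\item[(iii)] $Sg<0$ at every regular point of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from (C1) and (C2). By Lemma \ref{ratio} and \eqref{eqdef}, we have $r_n(c_i)\asymp r_n(f(c_i))\asymp r_n(c_i)^{d_i}$. Hence $r_n(c_i)\asymp1$, and another application of Lemma \ref{ratio} gives (ii).

For (iii), note that $Sf\leq D^2\Phi+D^2u\leq C-C^{-1}\dist(\,\cdot\,,\crit f)^{-2}$. Let $z$ be a regular point of $g$, and let $i<q_{n+1}$ be the first time at which $f^i(T_n^1(z))$ contains a critical point of $f$. Then $\dist(f^i(z),\crit f)\leq C\ell_n(f^i(z))$. By \eqref{comp} and Lemma \ref{koebe}, $Df^i(z)\geq C^{-1}\ell_n(f^i(z))/\ell_n(z)$. Using \eqref{c1} and (C1), we obtain
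\[
Sg(z)=\sum_{j<q_{n+1}}Sf(f^j(z))\,Df^j(z)^2\leq\frac{C\sum_{j<q_{n+1}}\ell_n(f^j(z))^2-C^{-1}}{\ell_n(z)^2}\leq\frac{C\max\ell_n-C^{-1}}{\ell_n(z)^2}.
\]
This is negative for large $n$.
\end{proof}

\subsection{Bounded combinatorics} Suppose that $\sup a_n<\infty$. We apply Theorem \ref{criterion} with the data \eqref{data}. Only the inequality $\nu(A)\geq\theta\nu(T)$ remains to be checked.

Since $Sg<0$, the function $Dg$ has no positive local minimum. So the set $\{\log Dg\geq y-\gamma/4\}$ is connected between any two consecutive critical points of $g$. By Lemma \ref{facts}(i) and Proposition \ref{window}, the set $A$ therefore contains an interval of length $t'\ell_n(x)$, where $t'>0$ does not depend on $n$ or $x$. Let $z$ be its midpoint. By \eqref{decay} and \eqref{comp}, there is $p$, independent of $n$ and $x$, such that $I_{n+p}(z)\subset A$. As the partial quotients are bounded, $T\subset T_{n+p}^K(z)$ for some $K$ independent of $n$ and $x$. Lemma \ref{ergodic} and \eqref{comp} now give $\nu(T)\leq C\nu(I_{n+p}(z))\leq C\nu(A)$. Hence $\E(\nu)=\R$.

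\subsection{Unbounded combinatorics} Suppose that $\sup a_n=\infty$. Fix $a<0$, $\epsilon>0$ and a set $B$ of positive measure. We shall show that $B$ does not avoid $(a-\epsilon,a+\epsilon)$. Since $\E(\nu)$ is a group, this will give $\E(\nu)=\R$. Let $x$ be a density point of $B$. We let $n\to\infty$ along a sequence on which $a_{n+1}\to\infty$, and write $\ell=\ell_n(x)$.

\smallskip
\noindent(i) \emph{A long bridge.} The intervals $g^k(I_{n+1}(x))$, $k\in\Z$, are consecutive. Call one of them \emph{critical} if it contains a critical point of $g$. By Lemma \ref{facts}(i), there is a union $T$ of consecutive ones, beginning and ending with critical ones, such that $T_n^1(x)\subset T\subset T_n^4(x)$. The critical intervals in $T$ are bounded in number. By Lemma \ref{facts}(ii) and \eqref{comp}, they have length comparable to $\ell$, and so do their first and second neighbours. Thus Yoccoz's lemma applies to $g$ on each \emph{bridge}, that is, on each maximal run of non-critical intervals in $T$.

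Let $J_1,\dots,J_b$ be a bridge with the largest number of intervals, where $J_{k+1}=g(J_k)$. As $T$ consists of at least $a_{n+1}$ intervals, we have $b\to\infty$. Put $\Omega=\omega_{n+1}\ell^s$. Applying Lemmas \ref{yoccoz} and \ref{ergodic} to all the bridges, we get
\begin{equation}\label{sizes}
|J_k|\asymp\frac{\ell}{k^2},\quad\nu(J_k)\asymp\frac{\Omega}{k^{2s}}\quad(1\leq k\leq b/2),\qquad\quad\nu(T)\leq C\sum_{1\leq k\leq b/2}\frac{\Omega}{k^{2s}}.
\end{equation}

\smallskip
\noindent(ii) \emph{Small distortion.} On $J_2\cup\dots\cup J_{b+1}$, the map $g^{-1}$ has positive Schwarzian derivative. So $h=D\log Dg^{-1}$ satisfies $Dh\geq h^2/2$. As $h$ does not blow up inside this interval, $|h|$ is at most $2$ divided by the distance to the boundary. Since $Dg\leq C$ by \eqref{c1}, it follows that $|D\log Dg|\leq C/\ell$ on $J_2\cup\dots\cup J_{b-1}$.

Let $2\leq m\leq b/4$. By \eqref{sizes}, the total variation of $\log Dg$ on $\bigcup_{m\leq k\leq b/2}J_k$ is at most $C/m$. Each number $\log(|J_{k+1}|/|J_k|)$ is a value of $\log Dg$ on $J_k$. The mean of these numbers over $m\leq k<2m$ is $O(1/m)$, because $|J_{2m}|\asymp|J_m|$. Hence there is a constant $C_2$ such that
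\begin{equation}\label{slow}
\left|\log\frac{|J_{k+1}|}{|J_k|}\right|\leq\frac{C_2}m,\qquad\osc_{J_k}\log Dg^{k'-k}\leq\frac{C_2}m\qquad(m\leq k\leq k'\leq b/2).
\end{equation}

\smallskip
\noindent(iii) \emph{A block almost filled by $B$.} By \eqref{sizes}, we can fix an integer $R\geq8$ such that $|J_{k'}|<e^a|J_k|$ whenever $Rk/4\leq k'\leq b/2$. Fix also an integer $m_0\geq2$ with $C_2/m_0<\epsilon/4$. A \emph{block} is a set $\bigcup_{m\leq k<Rm}J_k$, where $m=m_0R^p$ for some $p\geq0$ and $Rm\leq b/2$.

In the sum in \eqref{sizes}, the terms preceding the first block are dominated by a constant times those of the first block. The terms following the last block are dominated by a constant times those of the last block. These constants depend only on $m_0$, $R$ and $s$. So the blocks carry a definite proportion of $\nu(T)$. Since $x$ is a density point, there is a block in which the complement of $B$ has relative $\nu$-measure at most $\epsilon_n^2$, where $0<\epsilon_n\to0$.

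Call an index $k\in[m,Rm)$ of this block \emph{good} if $\nu(J_k\setminus B)\leq\epsilon_n\nu(J_k)$. The intervals of a block have comparable measures. Hence at most $C\epsilon_nm$ indices are not good.

\smallskip
\noindent(iv) \emph{The return.} Let $k$ be the first good index. For large $n$ we have $k\leq2m$, and the last good index is at least $Rm/2$. By \eqref{slow}, the quantity $\log|J_{k'}|$ changes by at most $(C\epsilon_nm+1)C_2/m<\epsilon/2$ from one good index $k'$ to the next. Thus, along the good indices, $\log(|J_{k'}|/|J_k|)$ goes from $0$ to below $a$ in steps smaller than $\epsilon/2$. For some good $k'$, it is within $\epsilon/2$ of $a$. By \eqref{slow} again,
\[
\big|\log Dg^{k'-k}-a\big|<\epsilon\quad\text{on }J_k.
\]
As $k$ and $k'$ are good, the points $z\in J_k$ with $z\notin B$ or $g^{k'-k}(z)\notin B$ form a set of measure at most $C\epsilon_n\nu(J_k)$. This is less than $\nu(J_k)$ for large $n$. So $B$ does not avoid $(a-\epsilon,a+\epsilon)$, as required.

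\subsection{Conclusion} We have shown that $\E(\nu_s)=\R$ in all cases. By Section \ref{seccrit}, the skew product is ergodic, and the type is $\III_1$ when $s\neq0$. Finally, let $s\neq s'$. If the ergodic measures $\nu_s$ and $\nu_{s'}$ were not mutually singular, they would be equivalent. The density $\psi=d\nu_{s'}/d\nu_s$ would then satisfy $(s'-s)\log Df=\log\psi\circ f-\log\psi$. As in \S\ref{concl}, this contradicts $\E(\nu_s)=\R$. \qed

\section{Proof of Theorem \ref{thmC}}\label{secC}

The example is a limit of maps with intervals of periodic points, in the spirit of Anosov and Katok \cite{AK}. At each stage we open a long channel, and we correct the transition map from its exit to its entrance by spreading a diffeomorphism along the channel. A similar device is used in the $C^1$ topology in \cite{BCVW}, to cancel Mather's invariant.

Let $f_0$ be a circle homeomorphism whose derivative is a constant multiple of $|\sin\pi x|^{d-1}$. Let $\mathcal F$ be the set of maps $\psi\circ f_0$, where $\psi$ is an orientation-preserving $C^\infty$ diffeomorphism. We shall use the following observation.
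\begin{enumerate}
\item[($*$)] Let $\Gamma$ be a lift of an orientation-preserving circle homeomorphism which is a $C^\infty$ local diffeomorphism except at one point, and let $U$ be an open arc around that point. Then there is a lift $\xi$ of a $C^\infty$ diffeomorphism such that $\xi\circ\Gamma\geq\id$, with equality outside $U+\Z$.
\end{enumerate}
Indeed, take $\xi=\Gamma^{-1}$ except near the singular value. There, use a smooth interpolation with positive derivative whose graph lies above that of $\Gamma^{-1}$.

Let $f\in\mathcal F$ have rational rotation number $p/q$, in lowest terms, and let $Q$ be the lift of $f^q$ that has fixed points. Given a non-degenerate closed interval $V$, we call the pair $(f,V)$ \emph{admissible} if $Q\geq\id$, with equality on $V$. By ($*$), admissible pairs exist, with $q=1$.

For an admissible pair, $f^q$ is not the identity, so each component of its fixed set has exact period $q$. Hence the intervals $f^i(V)$, $0\leq i<q$, are pairwise disjoint. They miss the critical point, since $Df^q=1$ on $V$. The $q$ complementary arcs, or \emph{gaps}, are permuted cyclically, so each contains exactly one critical point of $f^q$. Let $\gap(f,V)$ be the length of the largest gap. The probability measure
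\[
m_{f,V}=\frac1{q|V|}\sum_{i=0}^{q-1}f^i_*(\lambda|_V)
\]
is invariant and absolutely continuous. Below, $\|\cdot\|$ denotes the total variation norm.

\begin{lemma}\label{perturb}
Let $(f,V)$ be admissible, and let $0<\alpha<1$ and $\epsilon>0$. Then there is an admissible pair $(f',V')$, with $f'=\eta\circ f$ for a $C^\infty$ diffeomorphism $\eta$, such that
\[
\|\eta-\id\|_{C^{1+\alpha}}<\epsilon,\qquad\|m_{f',V'}-m_{f,V}\|<\epsilon,\qquad\gap(f',V')<\epsilon.
\]
\end{lemma}

\begin{proof}
We regard $V$ as an interval in $\R$, and fix closed intervals $V_0\Subset V_1\Subset V$ with $|V_0|>(1-\epsilon/4)|V|$. Among the lifts of the intervals $f^i(V)$, let $W$ be the next one to the right of $V$. It is a lift of $f^k(V)$ for some $0\leq k<q$. Let $P$ be the lift of $f^{q-k}$ which sends $W$ onto $V$; its translation number is $-1/q$. For the perturbations $f_1$ and $f'$ below, $Q_1,P_1$ and $Q',P'$ denote the corresponding lifts close to $Q,P$.

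We shall choose a small number $\delta$, then a short arc $U$, and then a small number $\delta'<\delta$, in this order.

\smallskip
\noindent(i) \emph{Opening the channel.} Fix a smooth function $\phi_1\geq0$ on the circle which equals $1$ on $V$ and vanishes exactly on $f(V)\cup\dots\cup f^{q-1}(V)$. Put $\eta_1=\id+\delta\phi_1$ and $f_1=\eta_1\circ f$. Then $Q_1(x)=x+\delta$ on $V$, and $P_1=P+\delta$ on $W$. Moreover $Q_1>Q\geq\id$ everywhere, because $\phi_1$ cannot vanish at $q$ consecutive points of an $f$-orbit.

For small $\delta$, the forward $Q_1$-orbit of each $x\in V$ therefore enters $W$. Define
\[
\Gamma(x/\delta)=\frac{P_1Q_1^n(x)}{\delta}-n\qquad\text{whenever }x\in V\text{ and }Q_1^n(x)\in W.
\]
As $P_1$ and $Q_1$ commute, this does not depend on $n$, and $\Gamma$ extends to a lift of a circle homeomorphism. For small $\delta$, the map $Q_1$ has exactly one critical point in the convex hull of $V\cup W$, and that point lies between $V$ and $W$. So ($*$) applies to $\Gamma$. Choose $U$ and $\xi$ accordingly.

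\smallskip
\noindent(ii) \emph{Slowing down.} Fix smooth functions $\phi_2,\phi_3:\R\to[0,1]$, independent of $\delta$, as follows. The function $\phi_2$ vanishes near $V_0$, and equals $1$ outside a compact subset of the interior of $V_1$. The function $\phi_3$ decreases from $1$ to $0$, and $D\phi_3$ is supported to the left of $V_0$, in the interior of $\{\phi_2=0\}$.

Let $X=\delta'+(\delta-\delta')\phi_2$, and let $H_0$ be the primitive of $1/X$ which equals $x/\delta$ to the left of $V_1$. To the right of $V_1$ we have $H_0(x)=x/\delta+n_0$, where $n_0\leq|V|/\delta'-1$. The number $n_0$ depends continuously on $\delta'$, and tends to infinity as $\delta'\to0$. We only use values of $\delta'$ for which $n_0$ is an integer. Put
\[
\phi=\phi_3\circ H_0^{-1},\qquad G(t)=t+\phi(t)\big(\xi(t)-t\big),\qquad H=G\circ H_0,\qquad S=H^{-1}\circ(H+1).
\]
The first three derivatives of $\phi$ are $O(\delta')$. So, for small $\delta'$, the map $G$ is a diffeomorphism, and the first three derivatives of $G^{\pm1}$ are bounded independently of $\delta'$. Also,
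\[
G(t+1)-G(t)-1=\big(\phi(t+1)-\phi(t)\big)\big(\xi(t)-t\big).
\]
Hence $G^{-1}(G(t)+1)-(t+1)$ is $O(\delta')$ in the $C^2$ norm, and it vanishes unless $[t,t+1]$ meets the support of $D\phi$.

Let $S_0=H_0^{-1}\circ(H_0+1)$ be the time-one map of the vector field $X$. Then $\|S_0-\id\|_{C^2}=O(\delta)$, uniformly in $\delta'$. The difference $S-S_0$ is supported where $H_0$ is affine with slope $1/\delta'$. After rescaling, we find that $S-S_0$ is $O(\delta')$ in $C^1$ and $O(1)$ in $C^2$. By interpolation,
\[
\|S-S_0\|_{C^{1+\alpha}}=O\big((\delta')^{1-\alpha}\big),
\]
where the constant depends on $\xi$ but not on $\delta'$.

We have $S(x)=x+\delta$ outside a fixed compact subset of the interior of $V_1$. Define $\eta=S$ on $V$ and $\eta=\eta_1$ elsewhere, and put $f'=\eta\circ f$. Then $\|\eta-\id\|_{C^{1+\alpha}}<\epsilon$, provided $\delta$ and then $\delta'$ are small.

\smallskip
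\noindent(iii) \emph{The new periodic interval.} As in (i), we have $Q'>\id$ everywhere. On $V$ we have $(f')^i=f^i$ for $0\leq i<q$, and $Q'=S$. Let $\Delta$ be the interval between $V_1$ and $P^{-1}(V_1)$. The $f$-orbit of $\Delta$ misses the interior of $V_1$. So, for small $\delta$, the first $q$ iterates of $f'$ and $f_1$ agree on $\Delta$.

Let us follow a point $x\in V_0$, writing $t=H(x)$. After $n_1$ iterates of $Q'$, it reaches a point $x_1\in V\cap\Delta$, and $x_1/\delta=t+n_1-n_0$. After $n_2$ further iterates, it enters $W$ for the first time. Then $P'$ sends it to a point $x_2$ near the left end of $V$, where
\[
H(x_2)=\xi(x_2/\delta)=\xi\big(\Gamma(x_1/\delta)+n_2\big)=\xi\Gamma(t)+n_1+n_2-n_0.
\]
As $x_2<x$ and $\xi\Gamma(t)\geq t$, we have $n_1+n_2<n_0$. Applying $Q'=S$ another $n_0-n_1-n_2$ times, we conclude that the map $\Theta=P'(Q')^{n_0}$ satisfies
\[
H\circ\Theta=\xi\circ\Gamma\circ H\qquad\text{on }V_0.
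\]
In particular $\Theta\geq\id$ on $V_0$. This interval contains a fundamental domain of $Q'$, which commutes with $\Theta$. So $\Theta\geq\id$ everywhere.

Let $V'\subset V_0$ be an interval such that $H(V')$ is a component of $\R\setminus(U+\Z)$. Then $|V'|=(1-|U|)\delta'$, and $\Theta=\id$ on $V'$. The map $\Theta$ is a lift of $(f')^{q'}$, where
\[
q'=n_0q+q-k\leq q|V|/\delta'.
\]
Since $P$ has translation number $-1/q$, the rotation number $p'/q'$ of $f'$ satisfies $p'q-pq'=1$. Thus it is in lowest terms, and $(f',V')$ is admissible.

\smallskip
\noindent(iv) \emph{The measure.} On $V_0$, the map $Q'$ is the translation by $\delta'$. Let $E$ be the union of the translates $V'+j\delta'$, $j\in\Z$, contained in $V_0$. Since $q'|V'|\leq q|V|$, both $m_{f',V'}$ and $m_{f,V}$ dominate the measure $\frac1{q|V|}\sum_{i<q}f^i_*(\lambda|_E)$. Its mass is
\[
\frac{\lambda(E)}{|V|}\geq\frac{(1-|U|)(|V_0|-2\delta')}{|V|}>1-\frac\epsilon2
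\]
when $|U|$ and $\delta'$ are small. Hence $\|m_{f',V'}-m_{f,V}\|<\epsilon$.

\smallskip
\noindent(v) \emph{The gaps.} Take a component $U_*$ of $H^{-1}(U+\Z)$ contained in $V\cap\Delta$. It has length $\delta|U|$, and it contains a gap of $(f',V')$. So it suffices to bound the iterates of $U_*$, which we follow as in (iii). At first $f'$ acts on them as $f_1$ does, until they come back to the left end of $V$. This takes a time bounded in terms of $\delta$ alone, so these iterates are shorter than $\epsilon$ if $|U|$ is small. From then until the return to $U_*$, each iterate has the form $f^i(I)$, where $0\leq i<q$ and $I\subset V$ is a component of $H^{-1}(U+\Z)$. Since $|I|\leq\max(S-\id)\leq2\delta$, these iterates are shorter than $\epsilon$ if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Lemma \ref{perturb} repeatedly, with exponents $\alpha_j\uparrow1$ and errors $\epsilon_j\to0$. This produces admissible pairs $(\psi_j\circ f_0,V^{(j)})$, with measures $m_j$ and largest gaps $\gamma_j\to0$. For each $j$, the $m_j$-measure of the arcs of length $2\gamma_j$ has a positive lower bound. Choosing each error small in terms of the previous stages, we can therefore arrange that:
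\begin{enumerate}
\item[(a)] $\psi_j$ converges to a diffeomorphism $\psi$, in $C^{1+\alpha}$ for every $\alpha<1$;
\item[(b)] $m_j$ converges in total variation to a probability measure $m$;
\item[(c)] for every $j$, all arcs of length $2\gamma_j$ have positive $m$-measure.
\end{enumerate}
The map $f=\psi\circ f_0$ satisfies \eqref{eqdef} with $u=(\log D\psi)\circ f_0+\mathrm{const}$, which is $C^\alpha$ for every $\alpha<1$. The measure $m$ is $f$-invariant, absolutely continuous and of full support. So $x\mapsto m([0,x])$ conjugates $f$ to a rotation. Since $Df(0)=0$, no iterate of $f$ is the identity. The rotation is therefore irrational, and $f$ is minimal.
\end{proof}

\appendix

\section{The cross-ratio inequality\\ in low smoothness}\label{app}

The estimates in this appendix are of a standard kind; compare \cite[Section IV.2]{dMvS}.

\begin{proof}[Proof of Proposition \ref{propcri}]
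For any increasing homeomorphism $h$ we have
\begin{equation}\label{crdslopes}
\crd(h;M,T)=\frac{\slp(h,L)}{\slp(h,L\cup M)}\cdot\frac{\slp(h,R)}{\slp(h,M\cup R)}.
\end{equation}
In any interval $J$, the points at distance at least $|J|/(4N)$ from all the critical points fill at least half of the length. At such points $Df\geq C^{-1}\sup_JDf$, by \eqref{eqdef}. Hence $\sup_JDf\leq C\slp(f,J)$, and \eqref{crdslopes} shows that $\log\crd(f;M,T)\leq C_3$ for all pairs $M\Subset T$ and some constant $C_3$.

Now suppose that the interior of $T$ contains no critical point. Let $l$ be the affine function which agrees with $u_2$ at the endpoints of $T$. Let $x\in T$ be a point where $|u_2-l|$ is maximal. The Zygmund condition at $x$, with increment $\dist(x,\partial T)$, gives $\max_T|u_2-l|\leq Z|T|/2$.

Let $p$ be a primitive of $e^{\Phi+l}$ on $T$. Since $D^2\Phi<0$, we have $Sp<0$ in the interior of $T$. A map with negative Schwarzian derivative expands the ratio $|M||T|/(|L||R|)=[M,T]^{-1}-1$ (see \cite[Section IV.1]{dMvS}). Thus $\crd(p;M,T)\leq1$. On $T$ we can write $f=h\circ p$, where $\log Dh=(u_1+u_2-l)\circ p^{-1}$. Applying \eqref{crdslopes} to $h$, we get
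\[
\log\crd(f;M,T)\leq2\osc_{\operatorname{int}T}(u_1+u_2-l)\leq2\operatorname{Var}(u_1;\operatorname{int}T)+2Z|T|.
\]

In a family of multiplicity at most $m$, no more than $mN$ intervals have a critical point in their interior. Summing the two estimates, we obtain \eqref{cri} with $v=NC_3+2\operatorname{Var}(u_1)+2Z$.
\end{proof}

\end{document}
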